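\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LHF}{\mathsf{LHF}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The converse of Kleiner's theorem]{On Lipschitz harmonic functions and the converse of Kleiner's theorem in the elementary amenable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group with a symmetric generating probability measure having an exponential moment. Kleiner proved that groups of polynomial growth carry finite dimensional spaces of Lipschitz harmonic functions. The converse was left open by Meyerovitch and Yadin even for solvable groups. We prove it for all elementary amenable groups. More generally, we construct a nonconstant positive Lipschitz harmonic function on any group whose commutator subgroup is infinitely generated, or is expanded exponentially by conjugation with some element. The gradient bound comes from the Poisson equation for the invariant measure of a critical stochastic recursion.
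\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $G$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. We study the $\mu$-harmonic functions on $G$, i.e. the solutions of
\begin{equation}\label{harm}
h(g)=\sum_{y\in G}\mu(y)h(gy),\qquad g\in G.
\end{equation}
Throughout, the probability measure $\mu$ satisfies hypothesis {\bf (H)}:
\begin{itemize}
\item $\mu(g)=\mu(g^{-1})$ for every $g\in G$;
\item the support of $\mu$ generates $G$;
\item $\sum_g\mu(g)e^{\eps|g|}<\infty$ for some $\eps>0$.
\end{itemize}
Such measures are called courteous in \cite{MY}. A function $h$ is Lipschitz if
$$\|h\|=\sup_{g\in G,\,s\in S}|h(gs)-h(g)|<\infty .$$
We write $\LHF(G,\mu)$ for the space of Lipschitz solutions of \eqref{harm}, and $\HF_k(G,\mu)$ for the space of solutions that are $O(|g|^k)$. Thus $\LHF\subset \HF_1\subset\HF_2\subset\cdots$.

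\medskip

When $G$ has polynomial growth, all these spaces are finite dimensional. This is a theorem of Kleiner \cite{K}, modelled on the work of Colding and Minicozzi \cite{CM}; see \cite{P} for measures of unbounded support. The finite dimension of $\LHF$ is the analytic input of Kleiner's proof of Gromov's theorem.

Here we are concerned with the opposite implication. Meyerovitch and Yadin \cite[Conjecture 1.1]{MY} conjectured, for finitely supported $\mu$, that $G$ is virtually nilpotent as soon as $\dim\HF_k(G,\mu)<\infty$ for one $k\ge1$. Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} asked the same question under the weaker assumption $\dim\LHF(G,\mu)<\infty$.

The conjecture was proved in \cite{MY} for virtually solvable groups and for linear groups. Analogues were obtained for connected groups \cite{PY} and for Riemannian coverings with a solvable or linear deck group \cite{BP}. These results concern functions of linear growth. The Lipschitz statement for solvable groups is posed as an open problem in \cite[Section 2.3]{MY}. Lipschitz harmonic functions are known to arise in special situations, notably on lamplighter groups \cite{BDKY} and from actions on the line \cite{DKNP}. Amir and Kozma \cite{AK} found a nonconstant positive harmonic function on every group of exponential growth, but their construction gives no polynomial bound.

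\medskip

Our aim is to solve the Lipschitz problem for solvable groups, and to extend both the problem and the conjecture to elementary amenable groups. Recall that these form the smallest class containing the finite and the abelian groups and closed under subgroups, quotients, extensions and directed unions. The class is much larger than that of virtually solvable groups. The main results are as follows.

\begin{thm}\label{main}
Let $G$ be a finitely generated elementary amenable group and let $\mu$ satisfy {\bf (H)}. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is virtually nilpotent;
\item[(ii)] $\dim\HF_k(G,\mu)<\infty$ for all $k$;
\item[(iii)] $\dim\HF_k(G,\mu)<\infty$ for some $k\ge1$;
\item[(iv)] $\dim\LHF(G,\mu)<\infty$;
\item[(v)] every positive Lipschitz $\mu$-harmonic function is constant.
\end{enumerate}
\end{thm}

Linear growth cannot be lowered here, since the lamplighter group $(\Z/2\Z)\wr\Z$ has no nonconstant harmonic function of sublinear growth \cite{BDKY}. The next theorem applies to arbitrary groups. If $K$ is finitely generated, $|\cdot|_K$ denotes a word length on $K$.

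\begin{thm}\label{general}
Let $G$ be a finitely generated group and let $\mu$ satisfy {\bf (H)}. Let $G_0$ be a subgroup of finite index and put $K=[G_0,G_0]$. Assume that either
\begin{equation}\label{c1}
K\ \text{is not finitely generated,}
\end{equation}
or $K$ is finitely generated and
\begin{equation}\label{c2}
\limsup_{n\to\infty}|t^nkt^{-n}|_K^{1/n}>1\quad\text{for some } t\in G_0,\ k\in K.
\end{equation}
Then $G$ carries a nonconstant positive Lipschitz $\mu$-harmonic function, and $\dim\LHF(G,\mu)=\infty$.
\end{thm}

\begin{cor}\label{structure}
Let $G$ be finitely generated, let $\mu$ satisfy {\bf (H)}, and assume that $\dim\LHF(G,\mu)<\infty$.
\begin{enumerate}
\item[(a)] If $N$ is a normal subgroup and $G/N$ is elementary amenable, then $G/N$ is virtually nilpotent and $N$ is finitely generated.
\item[(b)] If $G$ is not virtually nilpotent, then either it has virtually nilpotent quotients of unbounded Hirsch length, or it has an infinite finitely generated normal subgroup none of whose finite index subgroups maps onto $\Z$.
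\end{enumerate}
\end{cor}

We do not decide the conjecture of \cite{MY} for groups that are not elementary amenable; part (b) describes the groups that our method leaves out. Also, we construct our own harmonic function, and make no claim about the particular one defined in \cite{MY}.

All the harmonic functions come from one source. We say that an action of $G$ on a complete metric space $(X,d)$ satisfies hypothesis {\bf (S)} if
\begin{itemize}
\item each $g\in G$ is a similarity: $d(gx,gx')=A(g)d(x,x')$ with $A(g)>0$;
\item $A(g)\ne1$ for some $g\in G$;
\item no point of $X$ is fixed by the whole group $G$.
\end{itemize}
Then $A$ is a homomorphism. The space $X$ need not be locally compact.

\begin{thm}\label{sim}
Assume that $\mu$ satisfies {\bf (H)} and that the finitely generated group $G$ has an action satisfying {\bf (S)}. Then there is a nonconstant positive Lipschitz $\mu$-harmonic function on $G$.
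\end{thm}

Let us describe the proof. If $X=\R^d$ and $G$ acts by maps $x\mapsto Ax+B$, the random walk induces the recursion $X_n=A_nX_{n-1}+B_n$. It is critical, because $\E\log A_1=0$ by symmetry. Babillot, Bougerol and Elie \cite{BBE} constructed an invariant Radon measure $\nu$ for it, and the functions
\begin{equation}\label{hnu}
h(g)=\int\phi(gx)\,\nu(dx)
\end{equation}
are harmonic. Meyerovitch and Yadin noticed the analogy with their construction, and pointed out that a growth estimate was missing. The estimate in \cite{BBE} controls the mass of the annulus $\{z<|x|\le ez\}$ only up to a slowly varying function of $z$. Brofferio, Buraczewski and Damek \cite{BBD} showed that this function can be taken constant. Their idea is that the mass of annuli solves a Poisson equation for the centered random walk $\log(A_1\cdots A_n)$, in which the translations $B_n$ only produce a small right-hand side. For matrix recursions see \cite{GMX}, and for critical recursions on proper metric spaces see \cite{PW}.

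We use that idea in two ways. First, a uniform bound on the mass of annuli is exactly what bounds the gradient of \eqref{hnu}. Secondly, the Poisson equation involves only the distance to a base point, so it is available on metric spaces built from the group itself. The bound on annuli is proved in Section \ref{upper}, with a Lyapunov function in the manner of Foster and Lamperti. Theorem \ref{sim} is deduced in Section \ref{existence}. In Section \ref{actions} we turn \eqref{c1} and \eqref{c2} into actions satisfying {\bf (S)}. For \eqref{c1} we use the Bieri--Neumann--Strebel theorem \cite{BNS} and a version of Brown's tree \cite{Br}. For \eqref{c2} we use a Patterson-type normalization of word lengths.

Section \ref{elementary} contains the proof of Theorem \ref{main}. It is a transfinite induction of the kind used by Chou \cite{C}. Its new ingredient is that finite generation of $[G,G]$ passes to the whole lower central series. This is proved in Appendix \ref{appendix}.

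\section{Upper bound}\label{upper}

In this section {\bf (H)} and {\bf (S)} are in force. We fix $o\in X$ and put
$$\la x\ra=1+d(o,x),\qquad Y(x)=\log\la x\ra,\qquad P\psi(x)=\sum_g\mu(g)\psi(gx).$$
Let $\{X_n\}$ be the Markov chain with transition operator $P$. It stays in one countable orbit, so no question of measurability arises. Let $\overline\mu$ be the law of $\log A$ under $\mu$. It is symmetric, has an exponential moment, and is not concentrated at $0$. The letter $C$ stands for constants which may change from line to line.

\subsection{The Poisson equation}
We first compare $Y(X_n)$ with the random walk of step law $\overline\mu$. For $s\in S$ we have $\la sx\ra\le(1+d(o,so)+A(s))\la x\ra$. Hence there is $c\ge1$ such that, for all $g\in G$ and $x\in X$,
\begin{equation}\label{rough}
|\log A(g)|\le c|g|,\qquad |Y(gx)-Y(x)|\le c|g|.
\end{equation}
Put $\eta(g,x)=Y(gx)-Y(x)-\log A(g)$.

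\begin{lem}\label{error}
There is $\delta\in(0,1)$ such that $\sum_g\mu(g)e^{4c\delta|g|}<\infty$ and
$$\sum_g\mu(g)e^{c\delta|g|}|\eta(g,x)|\le Ce^{-\delta Y(x)},\qquad x\in X.$$
\end{lem}

\begin{proof}
Since $d(go,gx)=A(g)d(o,x)$, the triangle inequality and \eqref{rough} give
$$\big|\la gx\ra-A(g)\la x\ra\big|\le|1-A(g)|+d(o,go)\le2e^{c|g|}.$$
Both $\la gx\ra$ and $A(g)\la x\ra$ are at least $e^{-c|g|}\la x\ra$. Therefore $|\eta(g,x)|\le2e^{2c|g|}e^{-Y(x)}$. We also have $|\eta(g,x)|\le2c|g|$ by \eqref{rough}. The geometric mean of these bounds with weights $\delta$ and $1-\delta$ yields
$$|\eta(g,x)|\le C(1+|g|)e^{2c\delta|g|}e^{-\delta Y(x)}.$$
By {\bf (H)} it remains to take $\delta$ small.
\end{proof}

As in \cite{BBD}, we use the function
$$q(u)=\frac12\Big(\int_\R|u+v|\,\overline\mu(dv)-|u|\Big).$$
It is $1$-Lipschitz and nonnegative, and $q(0)>0$. For $b\ge0$ let $F_b(y)=\min(y,b)=\frac12(y+b-|y-b|)$. Because $\overline\mu$ is centered, $F_b$ solves the Poisson equation
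\begin{equation}\label{poisson}
\int_\R F_b(y+v)\,\overline\mu(dv)=F_b(y)-q(y-b).
\end{equation}
We add to $F_b$ a bounded correction which absorbs the error of Lemma \ref{error}. Set $\beta=\delta/2$ and
$$U_b(x)=F_b(Y(x))+1-e^{-\beta Y(x)}.$$
This function is bounded and nonnegative, and $U_b(o)=0$.

\begin{lem}\label{lyap}
There are $\gamma,y_0,C>0$, independent of $b$, such that with $D=\{Y\le y_0\}$
$$U_b-PU_b\ \ge\ q(Y-b)+\gamma e^{-\beta Y}-C\mathbf 1_D .$$
\end{lem}

\begin{proof}
The function $F_b$ is $1$-Lipschitz, so \eqref{poisson} and Lemma \ref{error} give
$$P(F_b\circ Y)\le F_b\circ Y-q(Y-b)+Ce^{-\delta Y}.$$
By Jensen's inequality, $\int e^{-\beta v}\,\overline\mu(dv)=1+2\gamma$ with $\gamma>0$. By \eqref{rough},
$$\big|e^{-\beta(Y(gx)-Y(x))}-e^{-\beta\log A(g)}\big|\le\beta e^{c\beta|g|}|\eta(g,x)|.$$
Hence, by Lemma \ref{error} again,
$$P(e^{-\beta Y})\ge(1+2\gamma)e^{-\beta Y}-Ce^{-\delta Y}.$$
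Combining the two estimates we get
$$U_b-PU_b\ge q(Y-b)+2\gamma e^{-\beta Y}-Ce^{-\delta Y}.$$
As $\beta<\delta$, we can choose $y_0$ so that $Ce^{-\delta y}\le\gamma e^{-\beta y}$ for $y>y_0$.
\end{proof}

\subsection{The mass of annuli}
We will not need an invariant measure on $X$. Normalized resolvents serve the same purpose. For $0<\lambda<1$ define
$$Z_\lambda=\sum_{n\ge0}\lambda^nP^n\mathbf 1_D(o),\qquad \nu_\lambda(\psi)=\frac1{Z_\lambda}\sum_{n\ge0}\lambda^nP^n\psi(o).$$
Then $\nu_\lambda$ is a finite measure, $\nu_\lambda(D)=1$, and for bounded $\psi$
\begin{equation}\label{resolvent}
\nu_\lambda(\psi)=\frac{\psi(o)}{Z_\lambda}+\lambda\,\nu_\lambda(P\psi).
\end{equation}

\begin{prop}\label{annuli}
We have $Z_\lambda\to\infty$ as $\lambda\nearrow1$. Moreover there is a constant $C_0$ such that
$$\nu_\lambda\{b\le Y\le b+1\}\le C_0\qquad\text{for all } b\in\R,\ 0<\lambda<1.$$
\end{prop}

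\begin{proof}
{\bf Step 1. Recurrence.} Start the chain at $x\notin D$ and take $b>Y(x)$. Let $\tau$ be the exit time from $\{y_0<Y<b\}$. By Lemma \ref{lyap}, the process
$$U_b(X_{n\wedge\tau})+\gamma e^{-\beta b}(n\wedge\tau)$$
is a nonnegative supermartingale. So $\tau<\infty$ a.s. Since $U_b\ge b$ on $\{Y\ge b\}$, the probability that $X_\tau\notin D$ is at most $U_b(x)/b\le(Y(x)+1)/b$. Letting $b\to\infty$, we see that $D$ is reached a.s. from every point. Hence $D$ is visited infinitely often, and $Z_\lambda\to\infty$.

\medskip\noindent
{\bf Step 2. The bound.} Let $b\ge0$. We apply \eqref{resolvent} to $U_b$. As $U_b(o)=0$ and $PU_b\ge0$,
$$0=\nu_\lambda(U_b-\lambda PU_b)\ge\nu_\lambda(U_b-PU_b)\ge\nu_\lambda\big(q(Y-b)\big)-C .$$
Let $\kappa=q(0)/2$. Then $q\ge\kappa$ on $[-\kappa,\kappa]$, so $\nu_\lambda\{|Y-b|\le\kappa\}\le C/\kappa$ for every $b\ge0$. The nonnegative part of a unit interval is covered by a bounded number of intervals $[b-\kappa,b+\kappa]$ with $b\ge0$.
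\end{proof}

\section{Proof of Theorem \ref{sim} -- existence and nondegeneracy}\label{existence}

\subsection{The harmonic function}
By {\bf (S)} some $a\in G$ has $A(a)<1$. It has a unique fixed point in $X$, which we take as the base point $o$. Some $g_0\in G$ moves $o$. Then $a'=g_0ag_0^{-1}$ has the same ratio as $a$ and fixes $o'=g_0o\ne o$. Put $\eps=d(o,o')/3$. Choose a Lipschitz function $\phi:X\to[0,1]$ which equals $1$ where $d(o,x)\le\eps$ and $0$ where $d(o,x)\ge2\eps$. Define
$$h_\lambda(g)=\int_X\phi(gx)\,\nu_\lambda(dx).$$

\begin{lem}\label{gradient}
We have $h_\lambda(e)\le C$ and $\|h_\lambda\|\le C$, with $C$ independent of $\lambda$.
\end{lem}

\begin{proof}
The first bound is immediate from Proposition \ref{annuli}. For the second, fix $g\in G$ and $s\in S$, and put $R=4\eps e^c/A(g)$. We integrate $|\phi(gsx)-\phi(gx)|$ over two regions.

On $\{\la x\ra\le R\}$ we use
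$$d(gsx,gx)=A(g)d(sx,x)\le(e^c+1)A(g)\la x\ra .$$
The region is empty if $R<1$. Otherwise, by Proposition \ref{annuli}, it contributes at most
$$CA(g)\int_{\la x\ra\le R}\la x\ra\,\nu_\lambda(dx)\le CA(g)\sum_{0\le j\le\log R}C_0e^{j+1}\le CA(g)R\le C.$$

On $\{\la x\ra>R\}$ we bound the integrand by $\phi(gsx)+\phi(gx)$. Let $g'$ be $g$ or $gs$. If $\phi(g'x)\ne0$, then
$$d(x,g'^{-1}o)\le\frac{2\eps}{A(g')}\le\frac R2\le\frac{\la x\ra}2 .$$
Therefore $|Y(x)-Y(g'^{-1}o)|\le\log2$. Such points $x$ lie in two annuli, so this region contributes at most $4C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sim}]
{\bf Step 1. Existence.} By Lemma \ref{gradient}, Proposition \ref{annuli} and a diagonal argument, there is a sequence $\lambda\nearrow1$ along which the limits
$$h(g)=\lim h_\lambda(g),\qquad m(L)=\lim\nu_\lambda\{Y\le L\}$$
exist for all $g\in G$ and all integers $L\ge0$. The function $h$ is nonnegative and Lipschitz. Formula \eqref{resolvent} applied to $\psi(x)=\phi(gx)$ reads
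$$h_\lambda(g)=\frac{\phi(go)}{Z_\lambda}+\lambda\sum_y\mu(y)h_\lambda(gy).$$
We have $Z_\lambda\to\infty$ and $h_\lambda(gy)\le C(1+|g|+|y|)$. By dominated convergence, $h$ is harmonic.

\medskip\noindent
{\bf Step 2. Nondegeneracy.} The sequence $m(L)$ is nondecreasing, and its limit $m(\infty)$ is at least $1$. For fixed $L$ and large $n$, the map $a^n$ sends $\{Y\le L\}$ into the set where $\phi=1$. Hence
$$\liminf_{n\to\infty}h(a^n)\ge m(\infty).$$
If $m(\infty)=\infty$, then $h$ is not constant.

Suppose that $m(\infty)<\infty$. If $\phi(a'^nx)\neq0$, then $\eps\le d(a'^nx,o')\le5\eps$, that is
$$\eps A(a)^{-n}\le d(x,o')\le5\eps A(a)^{-n}.$$
So there are an integer $M$ and integers $L_n\to\infty$ such that, for large $n$, all these $x$ satisfy $L_n<Y(x)\le L_n+M$. Consequently
$$h(a'^n)\le m(L_n+M)-m(L_n)\longrightarrow0,$$
and again $h$ is not constant. Finally, a nonnegative harmonic function which vanishes at one point vanishes everywhere, by {\bf (H)}. Thus $h>0$.
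\end{proof}

\subsection{Dimension and subgroups of finite index}

\begin{lem}\label{dimension}
Let $h$ be a nonconstant positive Lipschitz $\mu$-harmonic function. Then its left translates span an infinite dimensional subspace of $\LHF(G,\mu)$.
\end{lem}

\begin{proof}
Assume that the span $V$ is finite dimensional. Then there are a finite set $F\subset G$ and $\kappa>0$ such that $\max_{y\in F}|f(y)-f(e)|\ge\kappa\|f\|$ for all $f\in V$. Left translations preserve $\|\cdot\|$, so
\begin{equation}\label{osc}
\max_{y\in F}|h(gy)-h(g)|\ge\kappa\|h\|>0\qquad\text{for every } g\in G.
\end{equation}
Let $R_n$ be the right random walk with step law $\mu$. There is $n_0$ such that every $y\in F$ is charged by some $\mu^{*j}$ with $j\le n_0$. By \eqref{osc}, the probability of the event
$$\max_{j\le n_0}|h(R_{n+j})-h(R_n)|\ge\kappa\|h\|$$
is bounded below by a positive number independent of $n$. This is impossible, because the positive martingale $h(R_n)$ converges a.s.
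\end{proof}

\begin{lem}\label{index}
If a subgroup $G_0$ of finite index in $G$ has an action satisfying {\bf (S)}, then $G$ carries a nonconstant positive Lipschitz $\mu$-harmonic function.
\end{lem}

\begin{proof}
For $g\in G$ let $\tau_g=\inf\{n\ge1:gR_n\in G_0\}$, and let $\mu_0$ be the law of $R_{\tau_e}$. We use the following facts from \cite[Section 3.1]{MY}. The times $\tau_g$ have exponential tails, and $\mu_0$ satisfies {\bf (H)} on $G_0$. Every $h_0\in\HF_1(G_0,\mu_0)$ extends to the $\mu$-harmonic function $h(g)=\E\,h_0(gR_{\tau_g})$ on $G$.

Take $h_0$ from Theorem \ref{sim}. Then $h$ is positive and nonconstant. Let $\mathcal U$ be a finite set of representatives of the cosets $G_0u$. For $g_0\in G_0$ and $u\in\mathcal U$ we have $\tau_{g_0u}=\tau_u$. The word lengths of $G_0$ and $G$ are comparable on $G_0$, so by Wald's identity
$$|h(g_0u)-h_0(g_0)|\le C\,\E|uR_{\tau_u}|\le C .$$
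If $g_0us=g_0'u'$ with $s\in S$, $g_0'\in G_0$ and $u'\in\mathcal U$, then $g_0^{-1}g_0'=usu'^{-1}$ belongs to a fixed finite set. It follows that $h$ is Lipschitz.
\end{proof}

\section{Proof of Theorem \ref{general} -- construction of the actions}\label{actions}

In view of Lemmas \ref{dimension} and \ref{index}, it is enough to construct an action of $G_0$ satisfying {\bf (S)}. This is done in the two propositions below, where we write $G$ for $G_0$ and $K=[G,G]$.

\subsection{Infinitely generated commutator subgroup}
Let $H$ be a group with a finite symmetric generating set $T$. Its Cayley graph has the edges $\{x,xt\}$, $t\in T$. A nonzero homomorphism $\chi:H\to\R$ will be called \emph{separating} if the subgraph spanned by $\{\chi\ge0\}$ is disconnected. We need the following result of Bieri, Neumann and Strebel \cite[Theorem B1]{BNS}; for this formulation see \cite[Theorem A4.1]{St}.

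\begin{thm}\label{bns}
Let $N$ be a normal subgroup of $H$ with $H/N$ abelian. Then $N$ is finitely generated if and only if no separating homomorphism vanishes on $N$.
\end{thm}

Given $\chi$, let $(x|y)$ be the supremum, over all edge paths from $x$ to $y$, of the minimum of $\chi$ on the vertices of the path. This is a real number, symmetric in $x$ and $y$, and
\begin{equation}\label{product}
(x|z)\ge\min\{(x|y),(y|z)\},\qquad (gx|gy)=\chi(g)+(x|y).
\end{equation}
Suppose that $\chi$ is separating. Choose $x_0,y_0$ in different components of $\{\chi\ge0\}$, and $t\in T$ with $\chi(t)>0$. The points $x_n=x_0t^n$ and $y_n=y_0t^n$, $n\ge 0$, lie in the components of $x_0$ and $y_0$ respectively. Hence
\begin{equation}\label{deep}
(x_n|y_n)\le0,\qquad\chi(x_n)\to\infty,\qquad\chi(y_n)\to\infty .
\end{equation}

\begin{prop}\label{tree}
If $K$ is not finitely generated, then $G$ has an action satisfying {\bf (S)}.
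\end{prop}

\begin{proof}
By Theorem \ref{bns} there is a separating $\chi:G\to\R$. Put $d(x,y)=e^{-(x|y)}$ for $x\ne y$, and $d(x,x)=0$. By \eqref{product}, this is an ultrametric on $G$, and left multiplication by $g$ is a similarity of ratio $e^{-\chi(g)}$. The action extends to the completion $X$.

Assume that $p\in X$ is fixed by $G$. The element $t$ above is a strict contraction, so $t^n\to p$. Then $x_n\to x_0p=p$ and $y_n\to y_0p=p$. But $d(x_n,y_n)\ge1$ by \eqref{deep}, a contradiction.
\end{proof}

\subsection{Exponential growth under conjugation}

\begin{prop}\label{expanding}
If $K$ is finitely generated and \eqref{c2} holds, then $G$ has an action satisfying {\bf (S)}.
\end{prop}

\begin{proof}
Let $T$ be a finite symmetric generating set of $K$, defining $|\cdot|_K$. Put $\theta(k)=tkt^{-1}$ and $L_n=\max_{k\in T}|\theta^n(k)|_K$. Then $|\theta^n(k)|_K\le L_n|k|_K$, so $L_{n+m}\le L_nL_m$. Hence $\Lambda=\lim L_n^{1/n}$ exists and $L_n\ge\Lambda^n$ for all $n$. By \eqref{c2}, $\Lambda>1$.

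\medskip\noindent
{\bf Step 1. A length on $K$ dilated by $\theta$.} For $u>\Lambda$ put
$$W_u=\sum_{n\ge0}u^{-n}L_n,\qquad \ell_u(k)=\frac1{W_u}\sum_{n\ge0}u^{-n}|\theta^n(k)|_K .$$
The function $\ell_u$ is symmetric and subadditive, and
$$\ell_u(k)\le|k|_K,\qquad\sum_{k\in T}\ell_u(k)\ge1,\qquad \ell_u(\theta(k))=u\Big(\ell_u(k)-\frac{|k|_K}{W_u}\Big).$$
As $u\searrow\Lambda$ we have $W_u\to\infty$. A pointwise limit along a subsequence is therefore a nonzero, symmetric, subadditive function $\ell$ with $\ell\circ\theta=\Lambda\ell$.

Let $(X_0,d_0)$ be the complete metric space obtained from the pseudometric $\ell(x^{-1}y)$ on $K$. The group $K$ acts on $X_0$ by isometries, through left multiplication. The automorphism $\theta$ acts as a bijective similarity of ratio $\Lambda$.

\medskip\noindent
{\bf Step 2. A cone of pseudometrics.} Since $G/K$ is abelian, $G$ acts by conjugation on the coset $\Omega=Kt$. For a pseudometric $\varrho$ on $\Omega$ and $g\in G$ write
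$$\varrho^g(\omega,\omega')=\varrho(g\omega g^{-1},g\omega'g^{-1}).$$
Let $\mathcal C$ be the convex cone of pseudometrics such that $\varrho^k=\varrho$ for $k\in K$ and $\varrho^t=\Lambda\varrho$. It is closed under pointwise convergence. For $\varrho\in\mathcal C$ we have $\varrho^\omega=\Lambda\varrho$ for every $\omega\in\Omega$.

We claim that $\mathcal C\neq\{0\}$. For $\omega=kt$, the map $x\mapsto k\theta(x)$ of $X_0$ has a strictly contracting inverse, so it has a unique fixed point $p_\omega$. By uniqueness,
$$p_{k'\omega k'^{-1}}=k'p_\omega\quad(k'\in K),\qquad p_{t\omega t^{-1}}=\theta(p_\omega),$$
and $p_t$ is the class of $e$. Hence $\varrho(\omega,\omega')=d_0(p_\omega,p_{\omega'})$ belongs to $\mathcal C$. It is not zero, because $\varrho(t,ktk^{-1})=\ell(k)$.

Next, consider the linear functional $\Phi(\varrho)=\sum_{k\in T}\varrho(t,ktk^{-1})$. Let $\varrho\in\mathcal C$ and $\omega=kt$. Conjugation by $\omega$ fixes $\omega$ and sends $t$ to $ktk^{-1}$. Using the triangle inequality and the $K$-invariance of $\varrho$, we get
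$$\Lambda\varrho(\omega,t)=\varrho(\omega,ktk^{-1})\le\varrho(\omega,t)+\varrho(t,ktk^{-1})\le\varrho(\omega,t)+|k|_K\Phi(\varrho).$$
So $\varrho(\omega,t)\le|k|_K\Phi(\varrho)/(\Lambda-1)$. It follows that $\Phi>0$ on $\mathcal C\setminus\{0\}$, and that the convex set $\mathcal C\cap\{\Phi=1\}$ is compact.

\medskip\noindent
{\bf Step 3. Extension to $G$.} Since $K$ is normal and $gtg^{-1}\in\Omega$, each map $\varrho\mapsto\varrho^g$ preserves $\mathcal C$. These maps are linear, continuous and invertible. They commute on $\mathcal C$, because $K$ acts trivially there.

Take $s\in S$. By the Schauder--Tychonoff theorem, the map $\varrho\mapsto\varrho^s/\Phi(\varrho^s)$ has a fixed point in $\mathcal C\cap\{\Phi=1\}$. So for some $A(s)>0$ the cone $\{\varrho\in\mathcal C:\varrho^s=A(s)\varrho\}$ is nonzero. It is closed and convex, and it is $G$-invariant by commutativity. We repeat the argument inside this cone with the next element of $S$, and so on. In the end we obtain $\varrho\in\mathcal C$ with $\Phi(\varrho)=1$ and $\varrho^g=A(g)\varrho$ for every $g\in G$.

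Thus $G$ acts by similarities on the complete metric space obtained from $(\Omega,\varrho)$. We have $A(t)=\Lambda\ne1$, so the only fixed point of $t$ is the class of $t\in\Omega$. Some $k\in T$ moves this point, because $\Phi(\varrho)=1$. Hence {\bf (S)} holds.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{structure}}\label{elementary}

What remains is group theory. Call a finitely generated group \emph{tame} if none of its subgroups $G_0$ of finite index satisfies \eqref{c1} or \eqref{c2}. Tameness passes to subgroups of finite index. It also passes to quotients, because an epimorphism maps commutator subgroups onto commutator subgroups and does not increase the corresponding word lengths. By Theorem \ref{general}, a group on which all positive Lipschitz harmonic functions are constant is tame.

We write $\gamma_1(G)=G$ and $\gamma_{j+1}(G)=[\gamma_j(G),G]$. The following proposition is proved in Appendix \ref{appendix}.

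\begin{prop}\label{lcs}
If $G$ and $[G,G]$ are finitely generated, then so is $\gamma_j(G)$ for every $j$.
\end{prop}

\begin{lem}\label{kernel}
If $G$ is tame and $G/N$ is virtually nilpotent, then $N$ is finitely generated.
\end{lem}

\begin{proof}
There are a subgroup $G_0$ of finite index and an integer $j$ with $\gamma_j(G_0)\subset N\subset G_0$. By Proposition \ref{lcs}, $\gamma_j(G_0)$ is finitely generated. So is $N/\gamma_j(G_0)$, being a subgroup of a finitely generated nilpotent group.
\end{proof}

The proof of the next lemma is the classical argument of Wolf \cite{W}.

\begin{lem}\label{polycyclic}
A tame virtually polycyclic group is virtually nilpotent.
\end{lem}

\begin{proof}
By Mal'cev's theorem \cite[15.1.6]{R}, there is a subgroup $G_0$ of finite index such that $K=[G_0,G_0]$ is nilpotent. The abelian group $G_0/K$ acts on the finitely generated abelian group $M=K/[K,K]$. On $M$ modulo torsion, each $t\in G_0$ acts by an invertible integer matrix. Since \eqref{c2} fails, its eigenvalues have modulus at most $1$. By Kronecker's theorem they are roots of unity.

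Let $t_1,\dots,t_r$ generate $G_0$. Choose $m\ge1$ such that every $t_i^m$ acts unipotently on $M$ modulo torsion and trivially on the torsion subgroup. Then the $t_i^m-1$ are commuting nilpotent endomorphisms of $M$. The subgroup $G_1=\la K,t_1^m,\dots,t_r^m\ra$ has finite index, and $G_1/[K,K]$ is nilpotent. As $K$ is nilpotent, P.~Hall's criterion \cite[5.2.10]{R} shows that $G_1$ is nilpotent.
\end{proof}

\begin{lem}\label{descent}
Let $G$ be tame, let $G/N$ be virtually nilpotent, and let $N_1$ be a subgroup of finite index in $N$. Then $[N_1,N_1]$ contains a finitely generated normal subgroup $N_*$ of $G$ such that $G/N_*$ is virtually nilpotent.
\end{lem}

\begin{proof}
By Lemma \ref{kernel}, $N$ is finitely generated, so it has finitely many subgroups of index $[N:N_1]$. Their intersection $N_2$ is characteristic and of finite index in $N$. Put $N_*=[N_2,N_2]$. This subgroup is normal in $G$. The group $N_2/N_*$ is finitely generated abelian, $N/N_2$ is finite, and $G/N$ is finitely generated and virtually nilpotent. Hence $G/N_*$ is virtually polycyclic. It is virtually nilpotent by Lemma \ref{polycyclic}, and $N_*$ is finitely generated by Lemma \ref{kernel}.
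\end{proof}

\begin{prop}\label{ea}
A tame elementary amenable group is virtually nilpotent.
\end{prop}

\begin{proof}
We use the description of Kropholler, Linnell and Moody \cite[Lemma 3.1]{KLM}. Let $\mathfrak X_0$ consist of the trivial group. For a limit ordinal $\alpha$, let $\mathfrak X_\alpha=\bigcup_{\alpha'<\alpha}\mathfrak X_{\alpha'}$. Let $\mathfrak X_{\alpha+1}$ consist of the groups $N$ having a normal subgroup $M$ such that $N/M$ is finitely generated and virtually abelian, and every finitely generated subgroup of $M$ lies in $\mathfrak X_\alpha$. Then every elementary amenable group belongs to some $\mathfrak X_\alpha$.

Let $G$ be tame and elementary amenable. Let $\alpha$ be the least ordinal for which $G$ has a normal subgroup $N\in\mathfrak X_\alpha$ with $G/N$ virtually nilpotent. It exists, since $N=G$ is allowed, and it is not a limit ordinal.

Suppose that $\alpha=\alpha'+1$, and take $M$ as in the definition of $\mathfrak X_{\alpha'+1}$. Some subgroup $N_1$ of finite index in $N$ satisfies $[N_1,N_1]\subset M$. The group $N_*$ of Lemma \ref{descent} is then a finitely generated subgroup of $M$, so $N_*\in\mathfrak X_{\alpha'}$. This contradicts the choice of $\alpha$. Hence $\alpha=0$, and $N$ is trivial.
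\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is Kleiner's theorem \cite{K}, extended to hypothesis {\bf (H)} in \cite{P}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are obvious, and (iv)$\Rightarrow$(v) is Lemma \ref{dimension}. If (v) holds, then $G$ is tame by Theorem \ref{general}, and (i) follows from Proposition \ref{ea}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{structure}]
By Theorem \ref{general}, $G$ is tame. Part (a) follows from Proposition \ref{ea}, applied to $G/N$, and from Lemma \ref{kernel}.

For (b), assume that the Hirsch lengths are bounded, and take a virtually nilpotent quotient $G/N$ of maximal Hirsch length. Then $N$ is finitely generated. It is infinite, for otherwise $G$ would be virtually polycyclic, hence virtually nilpotent by Lemma \ref{polycyclic}. If a subgroup $N_1$ of finite index in $N$ mapped onto $\Z$, then $N/N_*$ would be infinite for the group $N_*$ of Lemma \ref{descent}. So $G/N_*$ would have a larger Hirsch length than $G/N$.
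\end{proof}

\appendix
\section{Proof of Proposition \ref{lcs}}\label{appendix}

The point is that an invariant separating homomorphism of a normal subgroup grows at most linearly in the word length of the ambient group.

\begin{lem}\label{undistorted}
Let $H$ be a finitely generated normal subgroup of a finitely generated group $G$. Let $\chi:H\to\R$ be separating and invariant under conjugation by $G$. Then $|\chi(z)|\le C|z|$ for all $z\in H$, where $|z|$ is the word length in $G$.
\end{lem}

\begin{proof}
We use the product $(\cdot|\cdot)$ on $H$ introduced in Section \ref{actions}. For $s\in S$ and $t\in T$, write $sts^{-1}$ as a word in $T$. Conjugating an edge path by $s$ and inserting these words, we obtain a new edge path. By the invariance of $\chi$, its minimum along the path drops by at most a constant $C$. By induction on $|g|$,
\begin{equation}\label{conj}
(gxg^{-1}|gyg^{-1})\ge(x|y)-C|g|,\qquad g\in G,\ x,y\in H.
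\end{equation}

Fix $z\in H$ and take $x_n,y_n$ as in \eqref{deep}. By \eqref{product},
$$(x_n|x_nz^{-1})=\chi(x_n)+(e|z^{-1})\longrightarrow\infty,$$
and likewise $(y_n|y_nz^{-1})\to\infty$. For large $n$ both numbers are positive, hence larger than $(x_n|y_n)$. The inequality in \eqref{product}, applied in both directions, then gives $(x_nz^{-1}|y_nz^{-1})=(x_n|y_n)$. Therefore
$$(zx_nz^{-1}|zy_nz^{-1})=\chi(z)+(x_n|y_n).$$
Comparing with \eqref{conj}, we find $\chi(z)\ge-C|z|$. The same bound holds for $z^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lcs}]
We argue by induction. Let $j\ge2$, and assume that $H=\gamma_j(G)$ is finitely generated while $N=\gamma_{j+1}(G)$ is not. The quotient $H/N$ is central in $G/N$. By Theorem \ref{bns} there is a separating $\chi:H\to\R$ vanishing on $N$, and it is invariant under conjugation by $G$.

Let $u\in\gamma_{j-1}(G)$ and $v\in G$. The commutator $[u^n,v^n]$ lies in $H$ and is congruent to $[u,v]^{n^2}$ modulo $N$. By Lemma \ref{undistorted},
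$$n^2|\chi([u,v])|=|\chi([u^n,v^n])|\le2Cn(|u|+|v|)\qquad\text{for all } n\ge1 .$$
So $\chi([u,v])=0$. These commutators generate $H$, whence $\chi=0$, a contradiction.
\end{proof}

\end{document}
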